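# A short proof of Hölder regularity for the steady Boltzmann equation with soft potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of K.-C. Wu and K.-H. Wang on the steady Boltzmann equation with cutoff soft potentials and in-flow boundary data. One operator decomposition gives both existence and regularity. No formula or pointwise estimate for the linearized collision kernel is needed. The proof also removes the restriction of the Hölder exponent by $3+\gamma$, halves the power of the distance to the boundary, and does not need strict convexity.

## 1. The result

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary, outer normal $n$ and diameter $D$. Put $d(x)=\operatorname{dist}(x,\partial\Omega)$. Let $\Gamma_-$ and $\Gamma_0$ be the subsets of $\partial\Omega\times\mathbb R^3$ where $n(x)\cdot v<0$ and $n(x)\cdot v=0$. We consider
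$$
v\cdot\nabla_xF=Q(F,F)\ \text{ in }\Omega\times\mathbb R^3,\qquad F=M+\mu r\ \text{ on }\Gamma_-, \tag{1}
$$
where $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, $\mu=M^{1/2}$, and
$$
Q(F,G)(v)=\int_{\mathbb R^3\times\mathbb S^2}|v-u|^\gamma b(\vartheta)\,[F(v')G(u')-F(v)G(u)]\,d\omega\,du .
$$
Here $v'=v+((u-v)\cdot\omega)\omega$, $u'=u+v-v'$ and $\cos\vartheta=|(v-u)\cdot\omega|/|v-u|$. We assume $-3<\gamma<0$ and Grad's cutoff $0<b(\vartheta)\le C\cos\vartheta$.

Write $F=M+\mu f$ and $w(v)=\langle v\rangle^\tau e^{\kappa|v|^2}$, where $\langle v\rangle=(1+|v|^2)^{1/2}$. The symbol $\|\cdot\|$ denotes the norm of $L^\infty(\Omega\times\mathbb R^3)$ or, for boundary data, the supremum over $\Gamma_-$.

**Theorem.** *Let $\tau\ge0$ and $0\le\kappa<1/4$. There are $\delta_0,C_0>0$, depending only on $\gamma,b,\tau,\kappa,\Omega$, such that the following holds whenever $M+\mu r\ge0$ and $\|wr\|\le\delta_0$.*

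**(i)** *Problem (1) has exactly one solution with $\|wf\|\le C_0\delta_0$. It satisfies $F\ge0$ and*
$$\|wf\|+\sup_{\partial\Omega\times\mathbb R^3}|wf|\le C_0\|wr\|.$$

**(ii)** *If $\Omega$ is convex and $r$ is continuous, then $F$ is continuous on $(\overline\Omega\times\mathbb R^3)\setminus\Gamma_0$.*

**(iii)** *Suppose that $\Omega$ is convex and that, for some $m>0$ and $0<\beta\le1$,*
$$|r(y_1,v_1)-r(y_2,v_2)|\le m(|y_1-y_2|+|v_1-v_2|)^\beta\quad\text{on }\Gamma_-.$$
*Let $0<a\le\beta$ and $a<1$. Then for all $x_1,x_2\in\Omega$ and $v_1,v_2\in\mathbb R^3$,*
$$
|f(x_1,v_1)-f(x_2,v_2)|\le C_a\,(m+\|r\|)\left(\frac{|x_1-x_2|+|v_1-v_2|}{\min\{d(x_1),d(x_2)\}}\right)^{a}, \tag{2}
$$
*where $C_a$ depends only on $a,\gamma,b,\Omega$.*

### Previous results

Wu and Wang [WW, Theorem 1] proved (i) for $\tau>3+|\gamma|$ and $0<\kappa<1/8$, and (ii) for strictly convex $\Omega$. For such domains they obtained, in place of (2), the bound
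$$
\widetilde C_0\,m\left(\frac{|x_1-x_2|+|v_1-v_2|}{\min\{d(x_1),d(x_2)\}^2}\right)^{\min\{\alpha,\beta\}},\qquad 0<\alpha<\min\{1,3+\gamma\}.
$$
The factor $m$ in this bound rests on the normalization $\|wr\|\le\delta_0\le m$, made in their proof [WW, §6]. Under that normalization $m+\|r\|\le2m$. Since $d^{-1}\le Dd^{-2}$, their theorem follows from ours with $a=\min\{\alpha,\beta\}$. Section 6 shows that some normalization of $m$ is necessary if $\|r\|$ is omitted. Our $\delta_0$ does not depend on $m$, $\beta$ or $a$.

To my knowledge, [WW] contains the only earlier proof of the full statement. Its existence part follows the penalized $L^2$–$L^\infty$ scheme of [DHWZ]. Its regularity part extends the kernel estimates of I-K. Chen [Ch], who treated the linearized equation with hard potentials.

There are three closely related results, all for convex domains.

- H. Chen and Kim [CK] proved interior $C^{1,\beta}$ regularity for hard spheres with diffuse reflection.
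- I-K. Chen, Hsia and Kawagoe [CHK] constructed differentiable in-flow solutions for $0\le\gamma\le1$, when the boundary has positive curvature and the data are small in a Lipschitz norm. They use the Fredholm alternative for operators with a compact power, following an idea of Cercignani and Palczewski for the slab.
- Kawagoe [Ka] combined the Fredholm alternative with an $L^2$–$L^\infty$ estimate and obtained $H^s_x$ regularity for $-3<\gamma\le1$.

### What is new

Let $K$ be the integral part of the linearized collision operator, and let $S$ be integration along characteristics. We write
$$KSK=(\text{an operator with a bounded kernel})+(\text{a small remainder}).$$
This gives compactness, and hence existence, in any bounded domain. In a convex domain the kernel is Lipschitz. The main observation is that Galilean invariance makes the same remainder small in a weighted Hölder seminorm, up to a multiple of the supremum norm. Estimate (2) then follows by absorption, directly for the nonlinear solution.

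The proof therefore needs no Carleman representation, kernel derivative bounds, coercivity or macroscopic estimates, penalization, or dyadic decomposition near the boundary. The exponents $a\ge3+\gamma$, the weight $d^{-a}$ and the weaker convexity assumption improve on [WW].

Several ingredients are borrowed. The Fredholm strategy is that of [CHK]. Iterating Duhamel's formula and changing variables from velocity to position goes back to Vidav [V] and Guo [G]. Comparing collision integrals at equal relative velocities is used in [KL] and [WW]. Inequality (18) below is of Doeblin–Fortet type [DF]. Proving positivity by estimating the negative part is a known device; see [LZ].

Beyond basic analysis, we quote only the following fact.

**Fredholm alternative** ([DS, §VII.4]; also [CHK, Theorem 1.1]). *If a bounded operator $T$ on a Banach space has a compact power and $I-T$ is injective, then $I-T$ has a bounded inverse.*

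Constants $c,C$ depend only on $\gamma,b,\Omega$, and also on $w$ in estimates that involve $w$. Any other dependence is shown by subscripts.

## 2. The operators

### Collisions

Put $z=u-v$, $z'=(z\cdot\omega)\omega$ and $z''=z-z'$. Then $v'=v+z'$ and $u'=v+z''$, and the measure $dB=|z|^\gamma b(\vartheta)\,dz\,d\omega$ does not depend on $v$. We have $N(f,g):=\mu^{-1}Q(\mu f,\mu g)=N_+(f,g)-N_-(f,g)$, where
$$
N_+(f,g)(v)=\int\mu(v+z)f(v+z')g(v+z'')\,dB,
$$
$$
N_-(f,g)=f\varphi(g),\qquad \varphi(g)(v)=\int\mu(v+z)g(v+z)\,dB .
$$
Since $N(\mu,\mu)=0$, the equation in (1) reads $v\cdot\nabla_xf+Lf=N(f,f)$, with
$$
L=\nu-K,\qquad \nu=\varphi(\mu),\qquad Kf=N_+(\mu,f)+N_+(f,\mu)-N_-(\mu,f).
$$

The convolution of $|z|^\gamma$ with a rapidly decreasing function is $O(\langle v\rangle^\gamma)$. Applying this to $\mu$ and $|\nabla\mu|$ gives
$$
\int\mu(v+z)\,dB\le C\langle v\rangle^\gamma,\qquad \int|\mu(v_1+z)-\mu(v_2+z)|\,dB\le C|v_1-v_2|. \tag{3}
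$$
Thus the positive function $\nu$ is bounded and Lipschitz. Conservation of energy gives $1\le w(v)\le w(v')w(u')$, and $w\mu$ is bounded. Hence
$$
\|wN_\pm(f,g)\|\le C\|wf\|\,\|wg\|,\qquad \|wKf\|\le C\|wf\|. \tag{4}
$$

We also recall Boltzmann's identity. Put $\Delta\phi=\phi(v)+\phi(u)-\phi(v')-\phi(u')$. For $g\in L^2\cap L^\infty(\mathbb R^3)$,
$$
Lg=\mu\int M(u)\,\Delta(g/\mu)\,dB,\qquad \int gLg\,dv=\frac14\iint M(v)M(u)\,|\Delta(g/\mu)|^2\,dB\,dv. \tag{5}
$$
The first formula restates the definition of $L$ and holds for every bounded $g$. The second follows because $M(v)M(u)\,dB\,dv$ is invariant under $(v,u)\mapsto(u,v)$ and $(v,u)\mapsto(v',u')$.

Finally, define the positive operator
$$Pg(v)=\int\mu(v+z)\,[g(v+z)+g(v+z')+g(v+z'')]\,dB.$$

**Lemma 1.** *Each of $K$ and $P$ has the form $g\mapsto\int k(v,y)g(v+y)\,dy$, where $v\mapsto k(v,\cdot)$ is a bounded Lipschitz map into $L^1(\mathbb R^3)$. For each $\varepsilon>0$ there is $k_\varepsilon\in C_c^\infty(\mathbb R^6)$ with*
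$$\sup_v\|k(v,\cdot)-k_\varepsilon(v,\cdot)\|_{L^1}\le\varepsilon .$$

*Proof.* Both operators are sums of terms $\int\rho_v\,g(v+\zeta)\,dB$. Here $\zeta$ is one of $z,z',z''$, and $\rho_v$ is $\pm\mu(v+z)$ times one of $1,\mu(v),\mu(v+z'),\mu(v+z'')$. By (3), the map $v\mapsto\rho_v\in L^1(dB)$ is Lipschitz and tends to zero at infinity.

Let $E\subset\mathbb R^3$ be a null set. For almost every $\omega$, the set $E\cap\mathbb R\omega$ has zero length and $E\cap\omega^\perp$ has zero area. Since $z'$ and $z''$ are the projections of $z$ onto these subspaces, $\{\zeta\in E\}$ is $dB$-null. So the image of $\rho_v\,dB$ under $\zeta$ has a density.

Taking image measures does not increase total variation. The density is therefore a Lipschitz $L^1$-valued function of $v$ that vanishes at infinity. The last claim follows from a partition of unity in $v$ and the density of $C_c^\infty$ in $L^1$. ∎

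Let $K_\varepsilon$ be the resulting approximation of $K$. For $P$, the lemma gives
$$
\sup|Pg|\le\varepsilon\sup|g|+C_\varepsilon\|g\|_{L^1(\mathbb R^3)}. \tag{6}
$$

### Transport

For $x\in\overline\Omega$ let $t=t(x,v)=\inf\{s>0:x-sv\notin\Omega\}$, so that $t\le D/|v|$. Define
$$
Jr(x,v)=e^{-\nu(v)t}\,r(x-tv,v),\qquad Sg(x,v)=\int_0^te^{-\nu(v)s}g(x-sv,v)\,ds .
$$
We set $Jr=0$ when $t=\infty$, and $r=0$ on $\Gamma_0$. By Sard's theorem, almost every line meets $\partial\Omega$ only transversally. Integration along chords shows that a bounded $f$ solves (1) if and only if
$$
f=Jr+SKf+SN(f,f)\quad\text{a.e.} \tag{7}
$$
The right side also gives the boundary values of $f$.

Fix $c>0$ such that $\nu\ge3c$ on the unit ball. Since $t\le D$ for $|v|\ge1$,
$$
e^{-\nu(v)s}\le Ce^{-3cs}\qquad\text{for }0\le s\le t(x,v). \tag{8}
$$
By Minkowski's inequality, $S$ is bounded on $L^2(\Omega\times\mathbb R^3)$. Using $t\le D/|v|$ again,
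$$
\|\langle v\rangle wSg\|\le C\|wg\|. \tag{9}
$$

### The decomposition

For $0<\varepsilon\le1$, define $S_\varepsilon$ like $S$ but integrate only over $s>\varepsilon$. Put $R_\varepsilon=K_\varepsilon S_\varepsilon K_\varepsilon$. Then
$$
KSK=R_\varepsilon+(K-K_\varepsilon)SK+K_\varepsilon(S-S_\varepsilon)K+K_\varepsilon S_\varepsilon(K-K_\varepsilon). \tag{10}
$$
The last three terms have norm $O(\varepsilon)$ on $L^\infty$.

In $R_\varepsilon$, replace the intermediate velocity $u$ by the position $y=x-su$. The condition $s<t(x,u)$ says that the segment $[x,y]$ lies in $\Omega$. Therefore
$$
R_\varepsilon g(x,v)=\int_{\Omega\times\mathbb R^3}\mathbf 1_{\{[x,y]\subset\Omega\}}\,G_\varepsilon(x,v;y,\xi)\,g(y,\xi)\,dy\,d\xi, \tag{11}
$$
where
$$
G_\varepsilon=\int_\varepsilon^\infty\Big[k_\varepsilon(v,u-v)\,e^{-\nu(u)s}\,k_\varepsilon(u,\xi-u)\Big]_{u=(x-y)/s}\frac{ds}{s^3}.
$$
The bracket is bounded and Lipschitz in $(x,v)$, uniformly in $y$, $\xi$ and $s\ge\varepsilon$. Hence so is $G_\varepsilon$. Also, $G_\varepsilon$ vanishes unless $v$ and $\xi$ lie in a ball depending on $\varepsilon$.

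## 3. Proof of (i)

Let $L^\infty_w$ be the space with norm $\|wf\|$.

**Proposition 2.** *$I-SK$ has a bounded inverse on $L^\infty$ and on $L^\infty_w$.*

*Proof.* **Weights.** Let $\chi$ be the indicator of $\{|v|>\Lambda\}$. By (4) and (9), for large $\Lambda$ the operator $\chi SK$ has norm at most $1/2$ on both spaces. Suppose $f\in L^\infty$ and $g=f-SKf\in L^\infty_w$. Then
$$(I-\chi SK)f=g+(1-\chi)SKf\in L^\infty_w.$$
The Neumann series converges in both spaces, so
$$
\|wf\|\le C(\|wg\|+\|f\|). \tag{12}
$$
It therefore suffices to prove invertibility on $L^\infty$.

**Compactness.** By (11), $R_\varepsilon$ is a Hilbert–Schmidt operator on a bounded subset of phase space. So it is compact from $L^\infty$ to $L^2$. Its kernel is bounded, so it is also bounded from $L^2$ to $L^\infty$. Thus $SR_\varepsilon SR_\varepsilon$ is compact on $L^\infty$. By (10), so is its norm limit $S(KSK)S(KSK)=(SK)^4$.

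**Injectivity.** Suppose $f=SKf$. Then $f\in L^2$, by (12) with the weight $\langle v\rangle^2$. Along almost every chord of $\Omega$, the function $f$ vanishes at the entry point and satisfies $v\cdot\nabla_xf=-Lf$. On that chord,
$$\int fLf\,ds=-\tfrac12f(\text{exit point},v)^2\le0.$$
Hence $\iint fLf\,dx\,dv\le0$. By (5), $\Delta(f/\mu)=0$ almost everywhere, and so $Lf=0$. Thus $f$ is constant on almost every chord, which gives $f=0$.

The Fredholm alternative completes the proof. ∎

**Existence and uniqueness.** Equation (7) says that $f$ is a fixed point of
$$\Phi(f)=(I-SK)^{-1}\big(Jr+SN(f,f)\big).$$
By (4), (9) and Proposition 2, there is $C_1$ such that
$$
\|w\Phi(f)\|\le C_1(\|wr\|+\|wf\|^2),
$$
$$
\|w(\Phi(f)-\Phi(g))\|\le C_1(\|wf\|+\|wg\|)\,\|w(f-g)\|.
$$
For small $\delta_0$, the map $\Phi$ is a contraction of the ball $\|wf\|\le1/(4C_1)$. Its fixed point satisfies $\|wf\|\le2C_1\|wr\|$. The right side of (7) then bounds the boundary values of $wf$ by $C\|wr\|$. This determines $C_0$, and uniqueness holds once $C_0\delta_0\le1/(4C_1)$.

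Without weights, the same estimate reads $\|f\|\le C(\|r\|+\|f\|^2)$. So for small $\delta_0$,
$$
\|f\|\le C\|r\|\le1. \tag{13}
$$

**Positivity.** The function $p=F/\mu=\mu+f$ has nonnegative incoming values and satisfies $\|p\|\le2$. Write $p=p^+-p^-$. By (4),
$$
v\cdot\nabla_xp+\varphi(p)p=N_+(p,p)\ge-N_+(p^+,p^-)-N_+(p^-,p^+)\ge-C\|p^-\|,
$$
and $|\varphi(p)|\le C$. For $|v|\ge\Lambda\ge1$, a chord is traversed in time at most $D/\Lambda$. Integrating along it gives
$$p^-(x,v)\le C_2\Lambda^{-1}\|p^-\|\qquad(|v|\ge\Lambda),$$
with $C_2$ independent of $\Lambda$. Fix $\Lambda=\max\{1,2C_2\}$. For small $\delta_0$ we have $|f|\le\mu$ on $\{|v|\le\Lambda\}$, so $p^-=0$ there. Hence $\|p^-\|\le\frac12\|p^-\|$, and $F\ge0$. ∎

## 4. Proof of (ii)

From now on $\Omega$ is convex. Put $\mathcal G=(\overline\Omega\times\mathbb R^3)\setminus\Gamma_0$. Let $\mathcal C\subset L^\infty$ be the closed subspace of bounded continuous functions on $\Omega\times\mathbb R^3$.

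If $(x,v)\in\mathcal G$ and $v\ne0$, the line $x+\mathbb Rv$ meets $\Omega$ in a single interval, with entry point $x-tv$. Since $\Omega$ lies strictly on one side of each tangent plane, $(x-tv,v)\in\Gamma_-$. By the implicit function theorem, $t$ is continuous at $(x,v)$. Near a point $(x,0)$ with $x\in\Omega$, we have $t\ge d/|v|\to\infty$.

It follows that $Jr$ is continuous on $\mathcal G$. By (8) and dominated convergence, so are $Sg$ and $S_\varepsilon g$ for $g\in\mathcal C$. Dominated convergence also shows that $N_\pm$, $K$ and $K_\varepsilon$ preserve $\mathcal C$.

The Fredholm alternative applies to the restriction of $SK$ to $\mathcal C$, so $(I-SK)^{-1}$ preserves $\mathcal C$. Therefore $f=\lim_j\Phi^j(0)$ belongs to $\mathcal C$. The right side of (7) extends it continuously to $\mathcal G$. ∎

## 5. Proof of (iii)

Fix $a$ as in the theorem. Recall that $C$ does not depend on $a$. Since $\Omega$ is convex, $d$ is concave on $\overline\Omega$, and so
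$$
d(x-sv)\ge\Big(1-\frac{s}{t(x,v)}\Big)d(x)\qquad\text{for }x\in\Omega,\ 0\le s\le t(x,v). \tag{14}
$$
For $\sigma>0$ put $\sigma'=\min\{\sigma,t\}$. Then
$$
\int_0^{\sigma'}d(x-sv)^{-a}\,ds\le d(x)^{-a}\int_0^{\sigma'}\Big(1-\frac s{\sigma'}\Big)^{-a}ds\le\frac{\sigma}{1-a}\,d(x)^{-a}. \tag{15}
$$

### The weight

The weight $d^{-a}$ would suffice if $\delta_0$ were allowed to depend on $a$. To avoid the factor $1/(1-a)$ in (15), we use an equivalent weight.

**Lemma 3.** *There is a function $W$ on $\Omega\times\mathbb R^3$ such that*
$$
1+d^{-a}\le W\le C_ad^{-a},\qquad \int_0^te^{-2cs}W(x-sv,v)\,ds\le CW(x,v),\qquad PW\le CW.
$$

*Proof.* Put
$$U(x,v)=\int_0^te^{-cs}d(x-sv)^{-a}\,ds,\qquad W=A+d^{-a}+U,$$
where the constant $A\ge1$ will depend on $a$. Writing $e^{-cs}=\int_s^\infty ce^{-c\sigma}d\sigma$ and using (15), we get $U\le d^{-a}/(c(1-a))$. This gives the first property. The second follows from the definition of $U$ and the inequality $U(x-sv,v)\le e^{cs}U(x,v)$.

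For the third, take $\varepsilon=1-a$ and split $U=U_1+U_2$ according to $s<\varepsilon$ or $s>\varepsilon$. By (15), $U_1\le d^{-a}$. The substitution $y=x-sv$ gives
$$\int U_2(x,v)\,dv\le\int_\varepsilon^\infty\frac{ds}{s^3}\int_\Omega d(y)^{-a}\,dy\le C_a.$$
The integral over $\Omega$ is finite by (15), in polar coordinates about an interior point. Now (6) gives $PU_2\le c^{-1}d^{-a}+A$ if $A$ is large enough. Since $P1\le C$, we conclude that $PW\le CW$. ∎

### The seminorm

For points $X_i=(x_i,v_i)\in\Omega\times(\mathbb R^3\setminus\{0\})$ and a parameter $\eta>0$, put
$$
h=|x_1-x_2|+|v_1-v_2|,\qquad d_{12}=\min_id(x_i),\qquad H=(\eta+h)^a\big(W(X_1)+W(X_2)\big).
$$
For $g\in\mathcal C$ define
$$[g]=\sup_{X_1,X_2}\frac{|g(X_1)-g(X_2)|}{H}.$$
This is finite because $\eta>0$. No constant below depends on $\eta$. Omitting zero velocities does not affect the collision integrals.

Pairs with $h\ge d_{12}$ have $H\ge1$, so they contribute at most $2\|g\|$ to $[g]$. In the next proof we may therefore assume $h<d_{12}$. In that case
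$$
h/D\le h/d_{12}\le(h/d_{12})^\beta\le H. \tag{16}
$$

**Lemma 4.** *For $g,q\in\mathcal C$ and $0<\varepsilon\le1$:*

(a) $\;[N_\pm(g,q)]\le C\big([g]\|q\|+\|g\|[q]+\|g\|\|q\|\big)$ *and* $[Kg]\le C([g]+\|g\|)$.

(b) $\;[Jr]\le C(m+\|r\|)$ *and* $[Sg]\le C([g]+\|g\|)$.

(c) $\;[(K-K_\varepsilon)g]+[(S-S_\varepsilon)g]\le C_a\varepsilon[g]+C_\varepsilon\|g\|$.

(d) $\;[R_\varepsilon g]\le C_\varepsilon\|g\|$.

*Proof.* **(a)** Put $\mu_i=\mu(v_i+z)$ and $Y_i=g(x_i,v_i+z')\,q(x_i,v_i+z'')$. Then
$$|\mu_1Y_1-\mu_2Y_2|\le|\mu_1-\mu_2|\,\|g\|\|q\|+\min\{\mu_1,\mu_2\}\,|Y_1-Y_2|.$$
By (3), the first term has $dB$-integral at most $Ch\|g\|\|q\|$. Shifting both velocities by the same vector does not change $h$, so
$$
|Y_1-Y_2|\le(\eta+h)^a\sum_{i=1}^2\Big([g]\|q\|\,W(x_i,v_i+z')+\|g\|[q]\,W(x_i,v_i+z'')\Big).
$$
The integral of the second term is therefore at most
$$\big([g]\|q\|+\|g\|[q]\big)(\eta+h)^a\big(PW(X_1)+PW(X_2)\big).$$
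Lemma 3 and (16) give the bound for $N_+$. For $N_-$, replace $(z',z'')$ by $(0,z)$ and use (3) for the unshifted factor. The bound for $K$ follows because $[\mu]\le C$.

**(b)** Put $t_i=t(X_i)$, $y_i=x_i-t_iv_i$ and $\nu_i=\nu(v_i)$. We may assume $t_1\le t_2$. The point $x_2-t_1v_2$ lies within $(1+t_1)h$ of the boundary point $y_1$. So (14) gives
$$\theta:=1-t_1/t_2\le(1+t_1)\,h/d_{12}.$$
We have $(t_2-t_1)|v_2|\le D\theta$. Also $\min\{1,t_2-t_1\}\le(1+t_1)\theta$, as one checks separately for $t_2\le t_1+1$ and $t_2\ge t_1+1$. With (8) and the Lipschitz continuity of $\nu$, this gives
$$
\begin{aligned}
&|y_1-y_2|\le(1+t_1)h+D\theta\le C(1+t_1)\,h/d_{12},\\
&\int_{t_1}^{t_2}e^{-\nu_2s}\,ds\le Ce^{-3ct_1}(1+t_1)\theta\le Ch/d_{12},\\
&|e^{-\nu_1s}-e^{-\nu_2s}|\le Ch\,s\,e^{-3cs}\qquad(0\le s\le t_1).
\end{aligned} \tag{17}
$$
Since $\nu$ is bounded, the last two lines imply $|e^{-\nu_1t_1}-e^{-\nu_2t_2}|\le Ch/d_{12}$. By the first line and (16),
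$$
|Jr(X_1)-Jr(X_2)|\le Cme^{-3ct_1}(|y_1-y_2|+h)^\beta+C\|r\|\frac h{d_{12}}\le C(m+\|r\|)H.
$$

Next put $X_i^s=(x_i-sv_i,v_i)$. The last two lines of (17) give
$$
|Sg(X_1)-Sg(X_2)|\le\int_0^{t_1}e^{-\nu_1s}\,|g(X_1^s)-g(X_2^s)|\,ds+C\|g\|\frac h{d_{12}}.
$$
The distance between $X_1^s$ and $X_2^s$ is at most $(1+s)h$. By (8) and Lemma 3, the integral is at most
$$
C[g](\eta+h)^a\sum_{i=1}^2\int_0^{t_i}e^{-2cs}W(X_i^s)\,ds\le C[g]H.
$$

**(c)** For $S-S_\varepsilon$, the last two displays hold with the integrals restricted to $s<\varepsilon$. By (15) and $d^{-a}\le W\le C_ad^{-a}$, the restricted integral of $W(X_i^s)$ is at most $C_a\varepsilon W(X_i)$. This proves the bound.

For $K-K_\varepsilon$, Lemma 1 bounds the difference of the values at $X_1$ and $X_2$ by
$$
\varepsilon\operatorname*{ess\,sup}_y|g(x_1,v_1+y)-g(x_2,v_2+y)|+C_\varepsilon h\|g\|.
$$
Since $W(x_i,\cdot)\le C_aW(X_i)$, this is at most $(C_a\varepsilon[g]+C_\varepsilon\|g\|)H$.

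**(d)** By convexity, the indicator in (11) equals $1$. So $R_\varepsilon g$ is Lipschitz with constant $C_\varepsilon\|g\|$, and (16) applies. ∎

### Conclusion

By Lemma 4(a)–(c), each $T\in\{K,S,K_\varepsilon,S_\varepsilon\}$ satisfies $[Tg]\le C_a[g]+C_\varepsilon\|g\|$, as well as $\|Tg\|\le C\|g\|$. Each of the last three terms in (10) contains one factor covered by (c). Together with (d), this yields
$$
[KSKg]\le C_a\varepsilon[g]+C_{a,\varepsilon}\|g\|. \tag{18}
$$

Our solution $f$ belongs to $\mathcal C$ by (ii). Put $g_0=Jr+SN(f,f)$ and substitute (7) into itself:
$$f=g_0+SKg_0+S(KSKf).$$
Lemma 4, (13) and (18) give
$$
[f]\le\big(C_3\|f\|+C_a\varepsilon\big)[f]+C_{a,\varepsilon}(m+\|r\|),
$$
where $C_3$ depends only on $\gamma,b,\Omega$.

Choose $\delta_0$ so small that $C_3\|f\|\le1/4$. This choice does not involve $a$, $\beta$ or $m$. Then choose $\varepsilon$ so that $C_a\varepsilon\le1/4$. Since $[f]$ is finite, we obtain $[f]\le C_a(m+\|r\|)$, uniformly in $\eta$.

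Letting $\eta\to0$ and using $W\le C_ad^{-a}$ proves (2) for nonzero velocities. By continuity, it holds for all velocities. The theorem is proved. ∎

## 6. Why $m$ must be normalized

This section is not needed for the theorem. It shows that the term $\|r\|$ cannot be dropped for arbitrarily small $m$, whichever power of $d$ is used.

Take $r_j=\lambda_j(1-|v|/j)_+$, with $\lambda_j\downarrow0$ so fast that $\|wr_j\|\le\delta_0$. These data satisfy the hypothesis of (iii) with $m_j=\lambda_jj^{-\beta}$. Let $f_j$ be the corresponding solutions. By (13), the functions $f_j/\lambda_j$ are uniformly bounded.

Suppose the Hölder bound held with the factor $m_j$ alone. Then a subsequence of $f_j/\lambda_j$ would converge pointwise to a constant $\ell$. Dominated convergence in (7) would give $\ell=J1+SK\ell$, which forces $\ell=1$ and $L1=0$. But at $v=0$,
$$\Delta(1/\mu)=\mu(0)^{-1}\big(e^{|z'|^2/4}-1\big)\big(e^{|z''|^2/4}-1\big)>0\quad\text{a.e.}$$
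So $L1(0)>0$ by (5), a contradiction.
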